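\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cl}{Claim}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Hierarchies of Monarchies and Diarchies:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heo, Manjunath, and Alva show that an ordinal mechanism for allocating
objects by lottery is unambiguously efficient, strategy-proof, non-bossy,
neutral, and boundedly invariant exactly when it is a hierarchy of
monarchies and diarchies. We give a short, self-contained proof of this
theorem. It rests on asking who receives an object that everybody ranks
first. Bounded invariance is invoked only once. By a separate argument, we
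show that it can be dropped for any number of agents, which answers a
question that they left open.

\bigskip\noindent
{\it JEL} classification: C70, D47, D61.
\end{abstract}

\section{Introduction}\label{sec:intro}

Incentive constraints tend to put agents in a queue. When objects are
allocated deterministically, \citet{Svensson} shows that a strategy-proof,
non-bossy, and neutral mechanism must let the agents choose one after
another in a fixed order. Lotteries offer a way to soften such priorities,
and a large literature following \citet{BM} studies mechanisms that choose
them on the basis of rankings alone.

How much room lotteries create depends on what efficiency is taken to mean.
In the context of voting, \citet{Gibbard} considers lotteries that are
efficient for every utility profile consistent with the reported rankings.
\citet{HMA}, henceforth HMA, bring this requirement to object allocation
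under the name \emph{unambiguous efficiency}. They combine it with
Svensson's properties and with bounded invariance \citep{BH,BE}. Their main
theorem says that the queue survives in a modified form. Agents are served
singly (a \emph{monarchy}) or in pairs who toss a coin for the first pick
(a \emph{diarchy}), and who comes next may depend on how the earlier
lotteries overlap.

HMA's proof, the only one that we know of, passes through nine lemmata. The
central one identifies the agents who are served first. It travels from
identical preferences to arbitrary ones through many intermediate profiles,
with separate arguments for a monarch, for three kinds of conflict between
diarchs, and for the possible rankings of partly used objects. Two further
lemmata determine how the next step may depend on the past.

We make two contributions. The first is a simpler proof of the theorem
(Theorem~\ref{thm:main}). Call an agent an \emph{owner} of an object if she
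receives some of it when everybody ranks it first. One bilateral trade shows
that an owner completes her lottery as though nobody competed with her for
the other objects. So if $k\geq 2$ owners have the same second choice, their
$k$ lotteries must fit into two objects. Hence $k=2$, and neither object can
have been partly used. This count explains both why there are no triarchies
and why diarchies require integral supply, and it replaces nearly all of the
intermediate profiles. We then handle dependence on the past by a single
induction, which compares the mechanisms that the unserved agents face.

The second contribution is that bounded invariance is redundant
(Theorem~\ref{thm:four}). HMA prove this for three agents and leave the
general case open. Our proof of Theorem~\ref{thm:main} needs the property
only to make ownership well defined, and we show that the other four
properties already do so. The proof of Theorem~\ref{thm:main} does not rely
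on this additional argument.

Several ingredients come from earlier work, although we prove everything
that we use. Reading control rights off profiles with a common favourite is
a device of \citet{PU} for deterministic mechanisms, in the tradition of
\citet{Papai}. From HMA we keep the plan of peeling off one step at a time,
the trade behind Lemma~\ref{lem:trade}, the bound on the number of partly
used objects, and, in shortened form, the treatment of diarchs with distinct
favourites and much of the verification that hierarchies have the five
properties. Lemma~\ref{lem:lower}(ii) is a case of the invariance to support
monotonic transformations that HMA use \citep[see][]{HM}. We derive it by
adjacent swaps, as in \citet{Gibbard} and \citet{MS}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:incentives}
defines the properties and the hierarchies and states the theorems.
Section~\ref{sec:conclusion} concludes. We prove Theorem~\ref{thm:main} in
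Appendix~\ref{apx:main} and Theorem~\ref{thm:four} in
Appendix~\ref{apx:axioms}.

\section{The Model}\label{sec:model}

There are a finite set $N$ of agents and a set $A$ of objects, with
$|N|=|A|\geq 3$. An \defn{allocation} $\pi$ gives each agent $i$ a lottery
$\pi_i=(\pi_{ia})_{a\in A}$, with $\sum_i\pi_{ia}=1$ for each object $a$. We
also write $a$ for the lottery that yields $a$ for sure. Agent $i$
\defn{holds} $a$ if $\pi_{ia}>0$. She is \defn{confined} to $B\subseteq A$
if she holds nothing outside $B$.

Each agent $i$ reports a strict ranking $P_i$ of $A$, and $\mathcal P$ is
the set of such rankings. We say that she \defn{reports $ab$} if she ranks
$a$ first and $b$ second, and similarly for $abc$. She \defn{lowers} an
object if she moves it down while keeping the order of the others.

One lottery \defn{dominates} another at $P_i$ if, for every $k$, it puts at
least as much probability on the $k$ best objects. An agent is \defn{worse
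off} after a change if her old lottery dominates the new one and differs
from it. An allocation is \defn{unambiguously efficient} at
$P\in\mathcal P^N$ if every change to another allocation leaves some agent
worse off.\footnote{This is HMA's definition in terms of stochastic
dominance. They show it to be equivalent to Pareto efficiency for every
profile of expected utility functions consistent with $P$.}

\section{Incentives and Efficiency}\label{sec:incentives}

\subsection{Strategy-proofness and Other Properties}

A \defn{mechanism} $\varphi$ selects an allocation $\varphi(P)$ for each
$P\in\mathcal P^N$. A permutation $\rho$ of $A$ acts on rankings and on
allocations by renaming the objects. The mechanism is
\begin{itemize}
\item \defn{unambiguously efficient} if $\varphi(P)$ is unambiguously
  efficient at each $P$;
\item \defn{strategy-proof} if $\varphi_i(P)$ always dominates
  $\varphi_i(P_i',P_{-i})$ at $P_i$;
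\item \defn{non-bossy} if $\varphi_i(P_i',P_{-i})=\varphi_i(P)$ implies
  $\varphi(P_i',P_{-i})=\varphi(P)$;
\item \defn{neutral} if $\varphi(\rho P)=\rho\varphi(P)$ for all $P$ and
  $\rho$;
\item \defn{boundedly invariant} if
  $\varphi_{ja}(P_i',P_{-i})=\varphi_{ja}(P)$ for all $j$ whenever $P_i$ and
  $P_i'$ agree from the top down to and including $a$.
\end{itemize}

\subsection{Hierarchies of Monarchies and Diarchies}

A \defn{supply} is a vector $s\in[0,1]^A$ whose coordinates sum to an
integer. Object $a$ is \defn{exhausted} if $s_a=0$ and \defn{available}
otherwise. An available object is \defn{whole} if $s_a=1$ and
\defn{fractional} otherwise. The supply is \defn{integral} if no object is
fractional. An agent's \emph{favourite} and \emph{second choice} are her two
best available objects. Her \defn{greedy lottery} $\tau^i(s,P)$ takes as much
as possible of each object, from best to worst, until it has total mass one.
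It dominates every lottery $x\leq s$.

A \defn{step} serves one or two agents. The \defn{monarchy} of $i$ gives her
$\tau^i(s,P)$. For $\alpha\in(0,1)$, the \defn{$\alpha$-diarchy} of $i$ and
$j$ gives $i$
\begin{equation}\label{eq:mix}
  \alpha\,\tau^i(s,P)+(1-\alpha)\,\tau^i\bigl(s-\tau^j(s,P),P\bigr),
\end{equation}
and treats $j$ in the same way with $1-\alpha$ in place of $\alpha$.
Diarchies are used only at integral supplies. There, diarchs with distinct
favourites receive them for sure. Diarchs with a common favourite $a$ and
second choices $b_i$ and $b_j$ receive, respectively,
\begin{equation}\label{eq:conflict}
  \alpha a+(1-\alpha)b_i \qquad\text{and}\qquad (1-\alpha)a+\alpha b_j .
\end{equation}

A \defn{history} lists the agents served at each step so far, together with
their lotteries. The \defn{overlap} of two served agents is the number of
objects that both hold. Two histories are (identity-overlap)
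\defn{equivalent} if they have the same length, serve the same agents at
each step, and give each pair of served agents the same
overlap.\footnote{HMA compare overlaps after every step. This comes to the
same thing, because a lottery is final once it is assigned.}

A \defn{sequencing rule} $\sigma$ assigns to each history with unserved
agents a step that serves some of them. This step must be a monarchy if the
remaining supply is not integral. Starting with every object whole and
following $\sigma$ until everybody is served defines a mechanism. A history
is \defn{reachable} if it arises in this process at some profile. The
mechanism is a \defn{hierarchy of monarchies and diarchies} if $\sigma$
assigns the same step to any two equivalent reachable histories.

\begin{thm}[\citealp{HMA}]\label{thm:main}
The hierarchies of monarchies and diarchies are exactly the mechanisms that
are unambiguously efficient, strategy-proof, non-bossy, neutral, and
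boundedly invariant.
\end{thm}

The last of the five properties follows from the other four.

\begin{thm}\label{thm:four}
Every unambiguously efficient, strategy-proof, non-bossy, and neutral
mechanism is a hierarchy of monarchies and diarchies, and hence is boundedly
invariant.
\end{thm}

\section{Concluding Remarks}\label{sec:conclusion}

The limit of two agents per step is a capacity constraint. Agents who share
an object that everybody ranks first have priority for their second choices,
and two objects cannot accommodate three such agents.

In deriving a hierarchy from the properties, we use efficiency only through
Lemma~\ref{lem:trade}, which concerns trades between two agents. Both
theorems therefore remain true if unambiguous efficiency is required only
against changes to the lotteries of two agents. This parallels the use of
pair efficiency by \citet{Ekici} for deterministic reallocation. The trade in
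Lemma~\ref{lem:trade} need not be an improvement in stochastic dominance,
however, so our argument does not extend to the ordinal efficiency of
\citet{BM}.

\appendix
\section*{Appendices}

\section{Proof of Theorem~\ref{thm:main}}\label{apx:main}

We work with reduced problems $(M,s)$, in which a supply $s$ of total mass
$|M|$ is to be allocated among a nonempty set $M\subseteq N$. Efficiency then
refers to the allocations of $s$ among $M$. A mechanism for $(M,s)$ selects
such an allocation for each profile in $\mathcal P^M$. We call it
\defn{regular} if it is unambiguously efficient, strategy-proof, non-bossy,
and neutral with respect to permutations that move only whole objects.

\begin{lem}\label{lem:trade}
At an unambiguously efficient allocation, there are no distinct agents $i,j$
and objects $a,b,c$ (possibly $a=c$) such that $i$ holds $a$ and $c$, $j$
holds $b$, $a\mathrel{P_j}b$, and $b\mathrel{P_i}c$.
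\end{lem}

\begin{proof}
Otherwise, for small $\varepsilon>0$, let $i$ give $j$ an amount
$\varepsilon$ of $a$ and an amount $\varepsilon$ of $c$ in return for
$2\varepsilon$ of $b$. Then $j$ is more likely to get an object that she
prefers to $b$, and $i$ is more likely to get one that she prefers to $c$. So
nobody is worse off.
\end{proof}

The case $a=c$ rules out mutually beneficial swaps. In particular, if two
agents are confined to the same two objects and rank them in opposite ways,
each receives the one that she prefers for sure.

\begin{lem}\label{lem:top}
Let $\pi$ be an unambiguously efficient allocation of $s$ at a profile where
everybody ranks $a$ first.
\begin{enumerate}[(i)]
\item A holder $i$ of $a$ receives the entire supply of each $b\neq a$ that
  she prefers to something she holds. In particular, she receives
  $\min\{1-\pi_{ia},s_b\}$ of her second choice $b$.
\item If $a$ has $k\geq 2$ holders and all of them have second choice $b$,
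  then $k=2$, both $a$ and $b$ are whole, and the two holders exhaust them.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every other agent prefers $a$ to $b$, so by Lemma~\ref{lem:trade} none of
them holds $b$.

(ii) By (i), each of the $k$ agents holds some of $b$. So none has its entire
supply and, by (i) again, all are confined to $\{a,b\}$. Thus
$2\leq k\leq s_a+s_b\leq 2$.
\end{proof}

\begin{lem}\label{lem:lower}
Consider a strategy-proof and non-bossy mechanism for $(M,s)$.
\begin{enumerate}[(i)]
\item Given the others' reports, an agent's probability of receiving an
  object in $B$ is the same under all reports that rank $B$ above
  $A\setminus B$.
\item The allocation does not change when an agent lowers an object that she
  does not hold. Hence it does not change when she reorders the objects that
  lie below all those she holds.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply strategy-proofness in both directions. For (ii), it suffices
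to move an object $b$ that she does not hold below the next object $c$. By
(i), her probabilities of the objects other than $b$ and $c$ do not change.
By strategy-proofness at her original ranking, her probability of $b$ does
not rise, so it stays zero. Her lottery is thus unchanged, and non-bossiness
applies.
\end{proof}

By (ii), the positions of exhausted objects in the reports do not matter. In
a reduced problem we place them at the bottom and ignore them.

A mechanism for $(M,s)$ is \defn{top invariant} if each available object is
divided in the same way at all profiles where everybody ranks it first. It
\defn{begins with} a step if, at every profile, it agrees with that step on
the agents whom the step serves. The next lemma is the heart of the proof.

\begin{lem}\label{lem:first}
A regular, top invariant mechanism for $(M,s)$ begins with a step, which is a
monarchy if $s$ is not integral. This step is determined by how any one
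available object is divided when everybody ranks it first.
\end{lem}

\begin{proof}
For each available $a$, let $w_i^a$ be $i$'s share of $a$ when everybody
ranks it first. Call $i$ an \defn{owner} of $a$ if $w^a_i>0$. The other
agents can lower $a$ without effect. So, \emph{whenever the owners of $a$
rank it first, they receive the shares $w^a$ and complete their lotteries as
in Lemma~\ref{lem:top}(i)}. In particular, a sole owner of $a$ who ranks it
first receives her greedy lottery. If $a$ has several owners, apply
Lemma~\ref{lem:top}(ii) with each other available object as the common second
choice. It follows that there are exactly two owners and that $s$ is
integral.

\medskip\noindent\textbf{Non-integral \boldmath$s$:}
Each available object has a sole owner. Let $i$ own a fractional object $a$,
and suppose that $j\neq i$ owns an object $b$. If $i$ reports $ab$ and $j$
ranks $b$ first, both receive their greedy lotteries. Then $i$ gets some of
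$b$ while $j$ gets its entire supply, which is impossible. So $i$ owns every
available object, and the mechanism begins with her monarchy.

\medskip\noindent\textbf{Integral \boldmath$s$:}
By neutrality, $w^a$ does not depend on $a$. If there is one owner, the
mechanism begins with her monarchy. Otherwise there are two, $i$ and $j$,
with shares $\alpha$ and $1-\alpha$. When they have the same favourite, they
receive the lotteries in \eqref{eq:conflict}. When their favourites are
$a\neq b$, first let them report $ab$ and $ba$. Either one would be confined
to $\{a,b\}$ if she copied the other's report. By Lemma~\ref{lem:lower}(i),
both are confined to $\{a,b\}$ as it is, so each receives her favourite. By
Lemma~\ref{lem:lower}(ii), this persists however they rank the objects below
their favourites. Thus the mechanism begins with their $\alpha$-diarchy.

\medskip
In each case, any one $w^a$ identifies the agents served and their weights.
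\end{proof}

We also need two facts about the steps themselves.

\begin{lem}\label{lem:steps}
Start with every object whole and apply any sequence of steps, using
diarchies only at integral supplies.
\begin{enumerate}[(i)]
\item An object that an agent prefers to something she holds is exhausted by
  the end of her step. Hence she holds at most one object that remains
  available.
\item There are never more than two fractional objects. A monarch takes all
  or none of each of them, and draws on at most one whole object.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the definition of the greedy lottery and from
\eqref{eq:conflict}. We prove (ii) by induction. A step at an integral supply
leaves at most two fractional objects. If there are any, then there are
exactly two and their supplies sum to one, since total supply is an integer.
The next monarch therefore takes one whole object, or both fractional
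objects, or one fractional object and part of a whole one. None of these
increases the number of fractional objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ have the five properties.

\medskip\noindent\textbf{Constructing the steps.}
Fix a profile $P$. We construct steps one at a time and apply them at $P$,
maintaining the following condition: if $S$ is the set of agents served so
far, then $\varphi(P_S,Q)$ gives them the lotteries from their steps,
whatever the reports $Q$ of the others. This is vacuous for $S=\emptyset$.

Suppose that it holds for $S\neq N$, and let $s$ be the remaining supply.
Then $\varphi(P_S,\cdot)$ induces a mechanism for $(N\setminus S,s)$, which
inherits unambiguous efficiency, strategy-proofness, and non-bossiness. By
Lemma~\ref{lem:steps}(i), each member of $S$ ranks the whole objects below
everything that she holds. So Lemma~\ref{lem:lower}(ii) gives
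\begin{equation}\label{eq:whole}
  \varphi(\rho P_S,\cdot)=\varphi(P_S,\cdot)
  \quad\text{whenever $\rho$ moves only whole objects.}
\end{equation}
For such $\rho$, we have
$\varphi(P_S,\rho Q)=\varphi(\rho P_S,\rho Q)=\rho\varphi(P_S,Q)$. The
induced mechanism is thus regular. It is top invariant by bounded invariance,
which we use nowhere else. Take as the next step the one given by
Lemma~\ref{lem:first}. Since a step consults only the reports of the agents
it serves, our condition is maintained. Once everybody is served, the steps
have produced $\varphi(P)$.

For any permutation $\rho$, the construction yields the same steps at
$\rho P$ as at $P$, with the objects renamed in the history. This follows
step by step from neutrality and the last sentence of Lemma~\ref{lem:first}.

\medskip\noindent\textbf{Equivalent histories.}
Suppose that the first $t$ steps at $P$ and at $P'$ produce equivalent
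histories, which serve the set $S$. We claim that, after renaming the objects
in $P$,
\begin{equation}\label{eq:same}
  \varphi(P_S,\cdot)=\varphi(P'_S,\cdot).
\end{equation}
Renaming changes neither the steps nor the overlaps. So the claim implies
that the next step, if any, is the same at $P$ and $P'$.

The claim is trivial for $t=0$. Assume it for $t$, and let the histories be
equivalent after $t+1$ steps. Rename so that \eqref{eq:same} holds after $t$
steps. The two profiles then have the same lotteries for $S$, the same
remaining supply, and the same next step $f$. By \eqref{eq:whole}, we may
still rename the whole objects in $P$.
\begin{itemize}
\item Suppose that $f$ is a monarchy. Each fractional object is held by a
  member of $S$, who holds no other available object by
  Lemma~\ref{lem:steps}(i). The monarch's overlap with that agent tells us
  whether she takes the object. By Lemma~\ref{lem:steps}(ii), her lotteries
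  at $P$ and $P'$ can thus differ only in the name of one whole object.
  Rename so that they coincide.
\item Suppose that $f$ is a diarchy, so that every available object is whole.
  The diarchs' overlap is $0$ if their favourites differ, $1$ if their
  favourites agree but their second choices differ, and $2$ if both agree.
  So the same case occurs at $P$ and $P'$. Rename so that each diarch has the
  same favourite at $P$ as at $P'$ and, in the last two cases, the same
  second choice.
\end{itemize}
In either case, the agents whom $f$ serves can now switch from their reports
in $P$ to those in $P'$, one at a time, without changing their lotteries.
This is so whatever the later agents report. Non-bossiness then extends
\eqref{eq:same} to the agents served in the first $t+1$ steps, which proves
the claim.

Let $\sigma$ assign to each unfinished history in our construction the step
that follows it, and to any other unfinished history the monarchy of some
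unserved agent. By the claim, $\sigma$ is well defined and agrees on
equivalent reachable histories. It generates $\varphi$, which is therefore a
hierarchy.

\medskip
Conversely, consider a hierarchy. An agent's report affects neither the
steps before hers nor the choice of the step that serves her.

\medskip\noindent\textbf{Unambiguous efficiency:}
Change the allocation, and consider the first step at which somebody's
lottery changes. The new lotteries of the agents served there are jointly
feasible at that step's supply. A monarch, or a diarch whose favourite
differs from her partner's, had her greedy lottery, so any change leaves her
worse off. Diarchs with a common favourite $a$ had all of it. So either one
of them now has less of $a$, or both have the same shares of $a$ as before.
In both cases, some diarch has a different lottery with no more of $a$. By
\eqref{eq:conflict}, she is worse off.

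\medskip\noindent\textbf{Neutrality:}
Steps commute with renaming, and a renamed history is equivalent to the
original. By induction, the same steps are taken at $\rho P$ as at $P$, and
they give the renamed lotteries.

\medskip\noindent\textbf{Strategy-proofness:}
An agent receives a greedy lottery or, by \eqref{eq:mix}, a fixed mixture of
two. The supplies from which they are drawn do not depend on her report.

\medskip\noindent\textbf{Non-bossiness:}
A diarch affects her partner's lottery only through whether their favourites
agree, and they agree exactly when her own lottery is not degenerate. So if
an agent's lottery is unchanged by her new report, then so is the outcome of
her step, and with it every later step.

\medskip\noindent\textbf{Bounded invariance:}
Let an agent change her ranking only below $a$. As her lottery is a fixed
mixture of greedy lotteries, her shares of the objects down to $a$ are
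unchanged. If they sum to one, non-bossiness applies. If not, then under both
reports $a$ is exhausted by the end of her step, by
Lemma~\ref{lem:steps}(i). She and the earlier agents have the same shares of
$a$ as before, and her partner, if she has one, takes the rest.
\end{proof}

\section{Relationships Between Axioms}\label{apx:axioms}

The proof above uses bounded invariance only to make the induced mechanisms
top invariant. By Lemma~\ref{lem:steps}(ii), their supplies have at most two
fractional objects. So Theorem~\ref{thm:four} follows from the next result.

\begin{prop}\label{prop:top}
If $s$ has at most two fractional objects, then every regular mechanism for
$(M,s)$ is top invariant.
\end{prop}

We argue by induction on $|M|$. For $|M|\leq 2$, Lemma~\ref{lem:lower}(i) and
feasibility suffice. So fix a regular mechanism for $(M,s)$ with $|M|\geq 3$,
and assume the proposition for fewer agents.

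Let $D_e$ be the set of profiles where everybody ranks $e$ first. Fix a whole
object $a$, and let $D_{ab}$ be the set of profiles where everybody reports
$ab$. At a profile in $D_a$, we call the holders of $a$ \defn{winners}. We
use three facts without further comment.
\begin{itemize}
\item An agent's share of the object that she ranks first does not depend on
  the rest of her ranking (Lemma~\ref{lem:lower}(i)).
\item If one agent ranks an object first, then no agent who ranks it last
  holds it, since otherwise they could swap (Lemma~\ref{lem:trade}).
\item Any profile in $D_a$ can be reached from any other by successive
  lowerings within $D_a$. The same is true of $D_{ab}$.
\end{itemize}

\begin{cl}\label{cl:next}
For each $i\in M$ there is a step, serving a set
$J_i\subseteq M\setminus\{i\}$, with the following property. Whenever $i$
receives an object $b$ for sure, the members of $J_i$ receive what this step
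gives them at the supply $s-b$. It is a monarchy if $s$ is not integral.
\end{cl}

\begin{proof}
Let $b$ be whole. If $i$ ranks $b$ first and the others lower it to the
bottom, then $i$ receives $b$, and the rest of her ranking is irrelevant by
Lemma~\ref{lem:lower}(ii). This defines a regular mechanism for
$(M\setminus\{i\},s-b)$. By the induction hypothesis and
Lemma~\ref{lem:first}, it begins with a step. By neutrality, this step does
not depend on $b$. Finally, any profile at which $i$ receives $b$ for sure
can be brought to this form by having agents lower objects that they do not
hold.
\end{proof}

\begin{cl}\label{cl:keep}
Suppose that, at a profile in $D_a$, agent $i$ reports $ab$ and is confined
to $\{a,b\}$. Then she is still confined to $\{a,b\}$ after another agent
lowers $b$. At the new profile, either she is a winner or the set of winners
is $J_i$.
\end{cl}

\begin{proof}
Let $i$ report $ba$ instead. She remains confined to $\{a,b\}$ by
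Lemma~\ref{lem:lower}(i). If another agent held $b$, then $i$ would hold $a$
and the two could swap. So the lowering of $b$ now has no effect. After it,
let $i$ return to $ab$ and apply Lemma~\ref{lem:lower}(i) again. If she is
then not a winner, she receives $b$ for sure, and Claim~\ref{cl:next} shows
that the holders of $a$ are exactly the members of $J_i$.
\end{proof}

\begin{cl}\label{cl:two}
If $s$ is integral and some profile in some $D_{ab}$ has several winners,
then the division of $a$ is constant on $D_a$.
\end{cl}

\begin{proof}
By Lemma~\ref{lem:top}(ii), this profile has two winners, $i$ and $j$, who
exhaust $a$ and $b$. By neutrality, they still do so if everybody
interchanges $a$ and $b$. By Lemma~\ref{lem:lower}(ii), they still do so if
the other agents then change back. By Lemma~\ref{lem:lower}(i), both are
therefore confined to $\{a,b\}$ when $i$ alone makes the interchange. In that
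case $i$ receives $b$ and $j$ receives $a$, so $J_i=\{j\}$. Likewise,
$J_j=\{i\}$.

Fix any reports $Q$ of the other agents that rank $a$ first. Call $c\neq a$
\emph{shared} at $Q$ if $i$ and $j$ are both winners when both report $ac$.
They then exhaust $a$ and $c$ by Lemma~\ref{lem:top}(i), so the rest of their
rankings is irrelevant. Let $\alpha_c\in(0,1)$ be $i$'s share of $a$ in this
case.

Suppose that $c$ is shared at $Q$, and let $d\notin\{a,c\}$ be available. Let
$i$ and $j$ submit the same report $acd$, and then let $i$ lower $c$ by one
place. Her share of $a$ stays $\alpha_c<1$, so the set of winners is not
$J_j$. By Claim~\ref{cl:keep}, $j$ is still a winner, and she remains one
when she too lowers $c$ by one place. By symmetry, $i$ is also a winner at
the resulting profile. Hence $d$ is shared. When only $i$ has lowered $c$,
the two shares of $a$ are $\alpha_c$ and $1-\alpha_d$, so
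$\alpha_c\leq\alpha_d$. Interchanging $c$ and $d$ gives equality.

So if one object is shared at $Q$, then all available objects other than $a$
are, with a common weight $\alpha$. When another agent lowers a shared
object, that object remains shared with the same weight, by
Lemma~\ref{lem:lower}(ii). Starting from the given profile, we conclude that
they are all shared at every $Q$, with one and the same $\alpha$. Since
either of $i$ and $j$ can copy the other's report without changing her own
share of $a$, their shares are $\alpha$ and $1-\alpha$ throughout $D_a$.
\end{proof}

\begin{cl}\label{cl:one}
Let $E=D_{ab}$ for some $b$ if $s$ is integral, and let $E=D_a$ otherwise. If
every profile in $E$ has a single winner, then the winner is the same
throughout $E$.
\end{cl}

\begin{proof}
Otherwise, there are $P,P'\in E$ such that $P'$ results when an agent $z$
lowers an object $c$, and some $h$ wins at $P$ but not at $P'$. Then
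$z\neq h$. Obtain $\hat P$ and $\hat P'$ by giving $h$ the same report $ac$
in both. She receives all of $a$ at $\hat P$ and none at $\hat P'$. By
Claim~\ref{cl:keep}, the set of winners at $\hat P'$ is $J_h$. Since $z$ is
not a winner at $\hat P$, she is not one at $\hat P'$, so $z\notin J_h$. This
reasoning applies to every lowering within $E$ that unseats $h$. Hence the
members of $J_h$ can change their reports freely within $E$ without unseating
her.

Suppose that $|J_h|=2$, so that $E=D_{ab}$ and $c\notin\{a,b\}$. Starting at
$P$, let both members of $J_h$ report $abc$. Then $h$ still wins, and they
exhaust $c$ by Claim~\ref{cl:next}. So $z$ can lower $c$ without effect. When
the two return to their original reports, we find that $h$ wins at $P'$, a
contradiction.

Suppose that $J_h=\{k\}$. At both $\hat P$ and $\hat P'$, let everybody but
$h$ and $k$ lower $a$ to the bottom, which has no effect. Then give $k$ the
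same report $ac$ in both. Her share of $a$ remains zero at the first profile
and one at the second. At the first, $h$ must receive $a$, so $k$ receives
the entire supply of $c$ by Claim~\ref{cl:next}. Thus $z$ can lower $c$
without effect. But this produces the second profile, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
We complete the induction step in two cases.

\medskip\noindent\textbf{Non-integral \boldmath$s$:}
We first show that each available object $e$ has a single holder at every
profile in $D_e$. Suppose that it has several, and choose an available
$b\neq e$ such that $b$ or $e$ is fractional. As long as some holder of $e$
does not report $eb$, let her do so. Her share stays strictly between $0$ and
$s_e$, so there are still several holders. No agent moves twice, and the
profile at which we stop contradicts Lemma~\ref{lem:top}(ii).

By Claim~\ref{cl:one}, one agent $h$ wins throughout $D_a$. As $a$ was an
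arbitrary whole object, only the fractional objects remain. By
Lemma~\ref{lem:lower}(ii), $h$ receives $a$ whenever she ranks it first. Let
$e$ be fractional, and suppose that $h$ is not its holder at some profile in
$D_e$. Let $h$ report $ea$, and then let the holder of $e$ at the new profile
report $ea$. That agent keeps all of $e$ and, by Lemma~\ref{lem:top}(i),
receives some of $a$. So $h$ is not confined to $\{e,a\}$, although she could
secure $a$. This contradicts strategy-proofness. Hence $h$ is the sole holder
of $e$ throughout $D_e$.

\medskip\noindent\textbf{Integral \boldmath$s$:}
It suffices to show that the division of $a$ is constant on $D_a$. By
Claims~\ref{cl:two} and~\ref{cl:one} and neutrality, we may assume that one
agent $h$ is the sole winner on every $D_{ab}$. There, the members of $J_h$
exhaust $b$, so everybody else can lower $b$ without effect. Thus $h$ is the
sole winner at every profile in $D_a$ where all members of $J_h$ have the
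same second choice.

It remains to consider a profile in $D_a$ where $J_h=\{k,l\}$ and their
second choices are $b\neq c$. Let $h$ report $ab$, let $k$ report $abc$, and
let $l$ report $k$'s ranking with $b$ lowered by one place. If either of $k$
and $l$ copied the other, then $h$ would receive $a$, and both would be
confined to $\{b,c\}$ by Claim~\ref{cl:next}. By Lemma~\ref{lem:lower}(i),
applied to $\{a\}$ and $\{a,b,c\}$, both are confined to $\{b,c\}$ as it is.
So $k$ receives $b$ and $l$ receives $c$. By Claim~\ref{cl:keep}, applied to
$l$'s lowering of $b$, agent $h$ is confined to $\{a,b\}$, so she receives
$a$. By Lemma~\ref{lem:lower}(ii), the three can return to their original
reports without effect. Hence $h$ is the sole winner throughout $D_a$.
\end{proof}

\end{document}
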